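\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}_\mu^{(\beta)}}
\newcommand{\am}{a_\mu^{(\beta)}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE SPECTRAL ASYMPTOTICS\\
FOR MAGNETIC SCHR\"ODINGER OPERATORS\\
WITH RAPIDLY DECREASING ELECTRIC POTENTIALS\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{130mm}
\noindent
We give a short proof of the Raikov--Warzel eigenvalue asymptotics for Schr\"odinger operators in two and three dimensions with a constant magnetic field and an exponentially decaying or compactly supported electric potential. One elementary estimate covers all Landau levels and all rates of decay. It rests on the fact that a monic polynomial of fixed degree cannot be too small on an interval, and it replaces the case-by-case analysis of integrals of Laguerre polynomials.

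\smallskip
\noindent
2020 Mathematics Subject Classification: 35P20, 47B35, 81Q10
\end{minipage}
\end{center}

\section{Introduction}

Fix $b>0$ and $d\in\{2,3\}$. We write $X=(x,y)$ for points of $\R^2$ and $\bx=(X,z)$ for points of $\R^3$. The free magnetic Hamiltonian in $L^2(\R^d)$ is $H(0):=(-i\nabla-A)^2$, where $A=\frac b2(-y,x)$ if $d=2$ and $A=\frac b2(-y,x,0)$ if $d=3$. For $d=2$ its spectrum consists of the infinitely degenerate Landau levels
\[
E_q:=(2q+1)b,\qquad q\in\Zp:=\{0,1,\dots\},
\]
and for $d=3$ it is the half-line $[E_0,\infty)$; see \cite{ahs}. If $V\ge0$ and $V^{1/2}H(0)^{-1/2}$ is compact, the form sums $H(\pm V):=H(0)\pm V$ have the same essential spectrum as $H(0)$. We are concerned with the rate at which their eigenvalues accumulate at its edges.

For potentials of power-like decay this rate is quasi-classical (see \cite{so,r90,iv}). Raikov and Warzel \cite{rw} determined it for potentials which decay like $\exp(-\mu|X|^{2\beta})$ or have compact support, and found that the quasi-classical formula fails as soon as $\beta\ge1$. Compactly supported potentials were treated independently by Melgaard and Rozenblum \cite{mr}. Finer asymptotics came later. Filonov and Pushnitski \cite{fp} obtained a second term for compact support, by means of orthogonal polynomials and logarithmic capacity. Lungenstrass and Raikov \cite{lr} obtained expansions with a logarithmic remainder for exponentially decaying metric perturbations, after transferring the problem to the lowest Landau level by a differential operator acting on the symbol.

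The purpose of this article is to prove the four theorems of \cite{rw} more simply. We keep the outer frame of that paper: the Birman--Schwinger principle leads to a Toeplitz operator, whose symbol is compared with radial ones. The main work lies in the eigenvalues for radial symbols. In \cite{rw} there are separate arguments for $\beta<1$, $\beta=1$, $\beta>1$ and compact support. They use a growth bound, a scaling limit and a connection formula for Laguerre polynomials, as well as Jensen's inequality and an explicit double sum. We replace all of these by Proposition \ref{p:radial}, whose proof consists of one upper and one lower bound, neither of which depends on the shape of the potential. The Landau level enters through a \emph{monic} polynomial of degree $q$, and such a polynomial can change the relevant integral only by a power of the angular momentum, wherever its zeros may lie. The four regimes then come from minimizing one explicit function of one variable.

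Several ingredients have precedents. For $\psi(t)=\lambda t^\beta$, the function $\Phi_k$ which we minimize is, up to normalization, the phase function of \cite[Section 2]{lr}, where remainders of order $\ln k$ also appear. Our upper bound is a variant of the one used in \cite{rw} for $\beta<1$. Extremal problems for monic polynomials, there of growing degree and in the complex variable, are central in \cite{fp}. For $d=3$ we follow Sobolev \cite{so} (see also \cite{fr,fp}) in passing to the integral of $V$ along the field. The version of this step in \cite{fp} assumes a second moment in $z$. We make do with the first moment assumed in \cite{rw} by subtracting the zero frequency, a device familiar from one-dimensional weak coupling \cite{bgs,kl}. The one-dimensional eigenvalue bounds and asymptotics used in \cite{rw} are then not needed.

Section 2 states the results. Section 3 deals with Toeplitz operators. The theorems for $d=2$ and $d=3$ are proved in Sections 4 and 5. Apart from the standard description of the Landau eigenspaces, we quote only the minimax principle, the Weyl inequality and the Birman--Schwinger principle.

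\section{Statement of the Main Results}

\subsection{Notation}

For a self-adjoint operator $T$, let $N(\lambda_1,\lambda_2;T)$ and $N(\lambda;T)$ be the ranks of its spectral projections for the intervals $(\lambda_1,\lambda_2)$ and $(-\infty,\lambda)$. If $T$ is compact and $s>0$, then $n_+(s;T)$ counts its eigenvalues greater than $s$, with multiplicity. The relation $f\sim g$ means $f/g\to1$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Functions are measurable, and are identified if they agree almost everywhere.

Let $0<\mu<\infty$ and $0<\beta\le\infty$. We denote by $\D$ the class of bounded functions $W:\R^2\to[0,\infty)$ with the following property. If $\beta<\infty$, then
\begin{equation}\label{decay}
\lim_{|X|\to\infty}\frac{\ln W(X)}{|X|^{2\beta}}=-\mu .
\end{equation}
If $\beta=\infty$, then $W$ has compact support and is bounded below by a positive constant on some non-empty open set. For $\kappa>e$ put
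\begin{equation}\label{defa}
\am(\kappa):=
\begin{cases}
\dfrac b2\left(\dfrac\kappa\mu\right)^{1/\beta}&\text{if }0<\beta<1,\\[2ex]
\dfrac{\kappa}{\ln(1+2\mu/b)}&\text{if }\beta=1,\\[2ex]
\dfrac{\beta}{\beta-1}\,\dfrac{\kappa}{\ln\kappa}&\text{if }1<\beta<\infty,\\[2ex]
\dfrac{\kappa}{\ln\kappa}&\text{if }\beta=\infty .
\end{cases}
\end{equation}
Each of these functions increases strictly to infinity and satisfies
\begin{equation}\label{regular}
\am(\kappa')\sim\am(\kappa)\qquad\text{whenever }\kappa'\sim\kappa\to\infty .
\end{equation}

\subsection{Two dimensions}

\begin{theorem}\label{t2}
Let $d=2$ and $V\in\D$ with $0<\mu<\infty$, $0<\beta\le\infty$. Then for every $q\in\Zp$ and $E'\in(E_q,E_{q+1})$,
\[
\lim_{E\downarrow0}\frac{N\big(E_q+E,E';H(V)\big)}{\am(|\ln E|)}=1 .
\]
\end{theorem}

This is \cite[Theorem 2.1]{rw} for $\beta<\infty$ and \cite[Theorem 2.2]{rw} for $\beta=\infty$. We prove it in Subsection 4.2.

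\subsection{Three dimensions}

The following lemma, a variant of \cite[Lemma 2.1]{rw}, shows that $H(-V)$ is well defined. It is proved in Subsection 5.1.

\begin{lemma}\label{l:compact}
Let $d=3$, $V\in L^1(\R^3)$ and $0\le V(X,z)\le v(z)$ with $v\in L^1(\R)$. Then $V^{1/2}H(0)^{-1/2}$ is compact.
\end{lemma}

\begin{theorem}\label{t3}
Let $d=3$ and $0\le V(X,z)\le v(z)$ with $v\in L^1(\R)$. Assume that $\int_{\R^3}|z|\,V(\bx)\,d\bx<\infty$, and that
\[
W(X):=\int_\R V(X,z)\,dz
\]
belongs to $\D$ with $0<\mu<\infty$, $0<\beta\le\infty$. Then
\[
\lim_{E\downarrow0}\frac{N\big(E_0-E;H(-V)\big)}{\am(|\ln\sqrt E|)}=1 .
\]
\end{theorem}

The proof is given in Subsection 5.2. Let us check that the theorem contains both three-dimensional results of \cite{rw}. Call a non-negative function of $z$ \emph{admissible} if it is a non-zero element of $L^1(\R;(1+|z|)dz)$.
\begin{enumerate}
\item In \cite[Theorem 2.3]{rw} it is assumed that $0\le V\le v(z)$ with $v$ admissible, and that for each $\delta>0$ there are $r_\delta>0$ and admissible $v_\delta^\pm$ such that
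\[
e^{-(\mu+\delta)|X|^{2\beta}}v^-_\delta(z)\le V(X,z)\le e^{-(\mu-\delta)|X|^{2\beta}}v^+_\delta(z),\qquad |X|\ge r_\delta .
\]
Integrating in $z$, we see that $W$ is bounded and satisfies \eqref{decay}. The two upper bounds, with $\delta=\mu/2$, give $\int|z|V\,d\bx<\infty$.
\item In \cite[Theorem 2.4]{rw} it is assumed that $\one_{D_-}(X)v^-(z)\le V\le\one_{D_+}(X)v^+(z)$ with open disks $D_\pm$ and admissible $v^\pm$. Our hypotheses then hold with $\beta=\infty$ and $v=v^+$.
\end{enumerate}

\section{Eigenvalues of Operators of Toeplitz Type}

\subsection{The Landau eigenspaces}

Let $P_q$ be the orthogonal projection in $L^2(\R^2)$ onto the eigenspace of the Landau level $E_q$. In this section $q$ is fixed. Set
\[
\zeta:=\sqrt{b/2}\,(x+iy),\qquad t:=|\zeta|^2=b|X|^2/2 .
\]
We use three standard facts (see e.g.\ \cite{ahs} and \cite[Section 4]{lr}). First, magnetic translations commute with $P_q$, so translating $W$ replaces $P_qWP_q$ by a unitarily equivalent operator. Second, the integral kernel of $P_q$ equals $b/2\pi$ on the diagonal, so that
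\begin{equation}\label{hs}
\|W^{1/2}P_q\|_{\HS}^2=\frac b{2\pi}\int_{\R^2}W\,dX,\qquad W\ge0 .
\end{equation}
In particular, $P_qWP_q$ is compact for $W\in\D$. Third, $q$ applications of the creation operator to the monomial basis of the lowest level give the orthonormal basis
\[
\varphi_k:=\left(\frac{b}{2\pi\,q!\,(k+q)!}\right)^{1/2}e^{-t/2}\,(\bar\zeta-\partial_\zeta)^q\,\zeta^{k+q},\qquad k=-q,-q+1,\dots,
\]
of $P_qL^2(\R^2)$.

Since $\partial_\zeta$ commutes with multiplication by $\bar\zeta$, the binomial theorem gives $(\bar\zeta-\partial_\zeta)^q\zeta^{k+q}=\zeta^kp_k(t)$, where
\[
p_k(t)=\sum_{j=0}^q(-1)^j\binom qj(k+q)(k+q-1)\cdots(k+q-j+1)\;t^{q-j}.
\]
We need just two properties of this polynomial. With $m_q>0$ depending only on $q$,
\begin{equation}\label{poly}
|p_k(t)|\le(t+k+q)^q\quad(t\ge0),\qquad\quad
\int_Ip_k(t)^2\,dt\ge m_q\,|I|^{2q+1}
\end{equation}
for every bounded interval $I$. The first follows by estimating the sum term by term. The second holds for any real monic polynomial of degree $q$. Indeed, if $I=[\tau,\tau+\ell]$, then $\ell^{-q}p_k(\tau+\ell s)$ is again monic in $s$. So we may take for $m_q$ the squared distance in $L^2(0,1)$ from $s^q$ to the space of polynomials of lower degree.

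Suppose now that $W=F(t)$ is bounded and radial. As $\varphi_k$ is the product of $e^{ik\arg\zeta}$ and a radial function, $P_qWP_q$ is diagonal in our basis. In polar coordinates its eigenvalues are
\begin{equation}\label{gamma}
\gamma_k(F)=\int_0^\infty F(t)\rho_k(t)\,dt,\qquad
\rho_k(t):=\frac{t^ke^{-t}p_k(t)^2}{q!\,(k+q)!}.
\end{equation}
Taking $F=1$, we see that $\rho_k$ is a probability density on $(0,\infty)$.

\subsection{One estimate for all radial symbols}

Let $\psi:(0,\infty)\to[0,\infty]$ be non-decreasing. For $k\ge1$ define
\begin{equation}\label{phase}
\Phi_k(t):=\psi(t)+t-k+k\ln(k/t),\qquad t>0 .
\end{equation}
Note that $\Phi_k\ge\psi$ and $\Phi_k(k)=\psi(k)$.

\begin{proposition}\label{p:radial}
Let $F=e^{-\psi}\,\one_{(T,\infty)}$ with $T\ge0$. Assume that for large $k$ the function $\Phi_k$ attains a finite minimum $\Lambda_k$ at a point $t_k$, and that $\liminf_{k\to\infty}t_k>T$. Then
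\[
\ln\gamma_k(F)=-\Lambda_k+O(\ln k),\qquad k\to\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{gamma} and \eqref{phase},
\[
e^{-\psi}\rho_k=c_k\,e^{-\Phi_k}p_k^2,\qquad c_k:=\frac{(k/e)^k}{q!\,(k+q)!},
\]
and $\ln c_k=O(\ln k)$ by Stirling's formula.

For the upper bound, split the integral \eqref{gamma} at $t=k$. On $(0,k)$ use the first inequality in \eqref{poly}. On $(k,\infty)$ use $F\le e^{-\psi(k)}\le e^{-\Lambda_k}$ and $\int\rho_k=1$. This gives
\[
\gamma_k(F)\le\big(c_k\,k\,(2k+q)^{2q}+1\big)\,e^{-\Lambda_k}.
\]

For the lower bound, keep only the interval $I=[t_k-t_k/k,\,t_k]$, which lies in $(T,\infty)$ for large $k$. Since $\psi(t)+t$ is increasing, we have $\Phi_k\le\Lambda_k+k\ln\frac k{k-1}\le\Lambda_k+2$ on $I$. The second inequality in \eqref{poly} gives
\[
\gamma_k(F)\ge c_k\,m_q\,(t_k/k)^{2q+1}\,e^{-\Lambda_k-2}.
\]
As $t_k$ stays away from zero, the two bounds prove the claim.
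\end{proof}

\subsection{The counting function}

\begin{proposition}\label{p:count}
If $W\in\D$, then $n_+(s;P_qWP_q)\sim\am(|\ln s|)$ as $s\downarrow0$.
\end{proposition}

\begin{proof}
\emph{Model symbols.} We begin with $W=F(t)$, where $F$ is as in Proposition \ref{p:radial} and $\psi$ is chosen as follows. For $\beta<\infty$, let $T\ge0$ be arbitrary and
\[
\psi(t)=\mu|X|^{2\beta}=\lambda t^\beta,\qquad\lambda:=\mu(2/b)^\beta .
\]
Then $t\,\Phi_k'(t)=\lambda\beta t^\beta+t-k$, so the minimum point $t_k$ is the solution of $\lambda\beta t_k^\beta+t_k=k$, and it tends to infinity. For $\beta=\infty$, let $T=0$ and $F=\one_{(0,R]}$ with $R>0$; that is, $\psi=0$ on $(0,R]$ and $\psi=\infty$ elsewhere. The minima are read off from \eqref{phase}:
\[
\begin{array}{lll}
\beta<1:& t_k\sim k,& \lambda t_k^\beta\le\Lambda_k\le\Phi_k(k)=\lambda k^\beta;\\[1ex]
\beta=1:& t_k=k/(1+\lambda),& \Lambda_k=k\ln(1+\lambda);\\[1ex]
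1<\beta<\infty:\quad& t_k\sim\big(k/(\lambda\beta)\big)^{1/\beta},\quad& \Lambda_k=(1-1/\beta)\,k\ln k+O(k);\\[1ex]
\beta=\infty:& t_k=R\ \text{ for }k\ge R,& \Lambda_k=k\ln k+O(k).
\end{array}
\]
In each case $\ln k=o(\Lambda_k)$ and, by \eqref{defa}, $\am(\Lambda_k)\sim k$. Proposition \ref{p:radial} and \eqref{regular} therefore give $\gamma_k(F)\to0$ and
\[
\alpha_k:=\am\big(|\ln\gamma_k(F)|\big)\sim k .
\]
For large $k$ and small $s$, the inequality $\gamma_k(F)>s$ is equivalent to $\alpha_k<\am(|\ln s|)$. A sequence with $\alpha_k\sim k$ has $L(1+o(1))$ terms below $L$ as $L\to\infty$. This proves the claim for model symbols. By \eqref{regular} it holds for their positive multiples as well.

\emph{General symbols.} If $\beta=\infty$, a translate of $W$ lies between two positive multiples of model symbols, and the minimax principle applies. If $\beta<\infty$, then for each $\delta\in(0,\mu)$ there are $r,M>0$ such that
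\begin{equation}\label{sandwich}
\one_{\{|X|>r\}}\,e^{-(\mu+\delta)|X|^{2\beta}}\le W(X)\le M\,e^{-(\mu-\delta)|X|^{2\beta}} .
\end{equation}
By the minimax principle, all limit points of $n_+(s;P_qWP_q)/\am(|\ln s|)$ as $s\downarrow0$ lie between the ratios $a^{(\beta)}_{\mu\pm\delta}/\am$. These ratios are constants, and they tend to $1$ as $\delta\downarrow0$.
\end{proof}

\begin{remark}
The quasi-classical approximation puts the $k$th state at $t=k$, and so replaces $\Lambda_k$ by $\Phi_k(k)=\psi(k)$. The table shows that this is correct to leading order exactly when $\beta<1$.
\end{remark}

\section{Proof of the Result for Two Dimensions}

\subsection{A comparison lemma}

The next lemma serves in both dimensions. It uses the Weyl inequality
\[
n_+(s_1+s_2;T_1+T_2)\le n_+(s_1;T_1)+n_+(s_2;T_2),\qquad s_1,s_2>0,
\]
valid for compact self-adjoint $T_1,T_2$ (see \cite[Section 9.2, Theorem 9]{bs}).

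\begin{lemma}\label{l:compare}
Let $W\in\D$, and let $S$ be a bounded operator from $L^2(\R^2)$ to a Hilbert space, with $S^*S=P_qWP_q$. Suppose that compact self-adjoint operators $B_\eta$ satisfy
\[
c\,\eta^{-1}SS^*-K\le B_\eta\le\eta^{-1}SS^*+K
\]
for small $\eta>0$, where $c>0$ and the compact self-adjoint operator $K$ do not depend on $\eta$. Then $n_+(1;B_\eta)\sim\am(|\ln\eta|)$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
The non-zero eigenvalues of $SS^*$ and $S^*S$ coincide. Hence the minimax principle and the Weyl inequality give
\[
n_+(2\eta/c;P_qWP_q)-n_+(1;K)\le n_+(1;B_\eta)\le n_+(\eta/2;P_qWP_q)+n_+(1/2;K).
\]
Now apply Proposition \ref{p:count} and \eqref{regular}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Each $V^{1/2}P_j$ is compact by \eqref{hs}. Since $V$ is bounded, the series $V^{1/2}H(0)^{-1/2}=\sum_jE_j^{-1/2}V^{1/2}P_j$ converges in norm, so its sum is compact. Thus
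\[
B(\lambda):=V^{1/2}(\lambda-H(0))^{-1}V^{1/2}
\]
is compact for $\lambda\in(E_q,E_{q+1})$. The Birman--Schwinger principle in a spectral gap (\cite[Theorem 1.3]{adh}; see also \cite{pu}) states that, for $E_q<\lambda<E'<E_{q+1}$,
\[
N(\lambda,E';H(V))=n_+(1;B(\lambda))-n_+(1;B(E'))-\dim\operatorname{Ker}(H(V)-E').
\]
The last two terms are finite and independent of $\lambda$. It therefore suffices to find the asymptotics of $n_+(1;B(E_q+E))$.

For $0<E\le b$ and $j\ne q$ we have $|E_q+E-E_j|\ge b|j-q|\ge E_j/(2q+3)$. Setting $S:=V^{1/2}P_q$ and $K:=(2q+3)\,V^{1/2}H(0)^{-1}V^{1/2}$, we deduce from the spectral theorem that
\begin{equation}\label{two}
E^{-1}SS^*-K\le B(E_q+E)\le E^{-1}SS^*+K .
\end{equation}
Since $S^*S=P_qVP_q$ and $K$ is compact, Lemma \ref{l:compare} with $\eta=E$ completes the proof. \qed

\begin{remark}
Two complements noted in \cite{rw} follow in the same way. The operator $-B(E_q-E)$ also obeys the bounds \eqref{two}, which gives the same asymptotics for the eigenvalues of $H(-V)$ to the left of $E_q$. For $1<\beta<\infty$ the function $\am$ does not depend on $\mu$, so any two positive constants may replace $\mu\pm\delta$ in \eqref{sandwich}. This yields \cite[Corollary 2.1]{rw}.
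\end{remark}

\section{Proof of the Result for Three Dimensions}

Put $\mathcal P_j:=P_j\otimes I$ in $L^2(\R^3)=L^2(\R^2)\otimes L^2(\R)$. On the range of $\mathcal P_j$ the operator $H(0)$ acts as $E_j-\partial_z^2$.

\subsection{Proof of Lemma \ref{l:compact}}

Let $L:=V^{1/2}H(0)^{-1/2}$. By \eqref{hs} and the Fourier transform in $z$,
\[
\|L\mathcal P_j\|_{\HS}^2=\frac b{(2\pi)^2}\,\|V\|_{L^1}\int_\R\frac{d\xi}{\xi^2+E_j}<\infty .
\]
Next, let $f$ be orthogonal to the ranges of $\mathcal P_j$, $j<n$, and put $u:=H(0)^{-1/2}f$. Then $\|u\|\le E_n^{-1/2}\|f\|$ and $\|\partial_zu\|\le\|f\|$. From $\sup_z|u|^2\le\int_\R|u|\,|\partial_zu|\,dz$ we get
\[
\|Lf\|^2\le\|v\|_{L^1}\|u\|\,\|\partial_zu\|\le E_n^{-1/2}\,\|v\|_{L^1}\|f\|^2 .
\]
Hence $L$ is the norm limit of the compact operators $\sum_{j<n}L\mathcal P_j$. \qed

\subsection{Proof of Theorem \ref{t3}}

Since $W\in L^1(\R^2)$, Lemma \ref{l:compact} applies. Thus $L_E:=V^{1/2}(H(0)-E_0+E)^{-1/2}$ is compact for $E>0$. The substitution $u=(H(0)-E_0+E)^{-1/2}f$ turns the quadratic form of $H(-V)-E_0+E$ into that of $I-L_E^*L_E$. This gives the classical Birman--Schwinger identity
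\[
N\big(E_0-E;H(-V)\big)=n_+(1;B_E),\qquad B_E:=L_EL_E^* .
\]

For $\xi\in\R$ define $S_\xi:L^2(\R^2)\to L^2(\R^3)$ by
\[
(S_\xi u)(X,z):=e^{i\xi z}\,V(X,z)^{1/2}\,(P_0u)(X).
\]
Then $S_\xi^*S_\xi=P_0WP_0$, and $S_\xi^*f=P_0\int_\R e^{-i\xi z}(V^{1/2}f)(\cdot,z)\,dz$. For $f$ in the dense domain of $V^{1/2}$, we split $V^{1/2}f$ by means of $\mathcal P_0$ and apply Plancherel's theorem in $z$ to the first part. We obtain
\begin{equation}\label{split}
\langle B_Ef,f\rangle=\frac1{2\pi}\int_\R\frac{\|S_\xi^*f\|^2}{\xi^2+E}\,d\xi+R_E[f],
\qquad0\le R_E[f]\le\tfrac32\|L^*f\|^2 .
\end{equation}
The bound on the remainder holds because $H(0)\ge3E_0$, and hence $H(0)-E_0\ge\frac23H(0)$, on the range of $I-\mathcal P_0$.

We now replace $S_\xi$ by $S_0$. Let $\Delta_\xi:=S_\xi-S_0$. By \eqref{hs},
\[
\|\Delta_\xi\|_{\HS}^2=\frac b{2\pi}\int_{\R^3}|e^{i\xi z}-1|^2\,V(\bx)\,d\bx .
\]
Since $\int_\R|e^{i\xi z}-1|^2\xi^{-2}\,d\xi=2\pi|z|$, the non-negative operator
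\[
K_1:=\frac1\pi\int_\R\Delta_\xi\Delta_\xi^*\,\frac{d\xi}{\xi^2}
\]
has the finite trace $\frac b\pi\int|z|V\,d\bx$, and is therefore compact. Insert the inequalities
\[
\tfrac12\|S_0^*f\|^2-\|\Delta_\xi^*f\|^2\le\|S_\xi^*f\|^2\le2\|S_0^*f\|^2+2\|\Delta_\xi^*f\|^2
\]
into \eqref{split}. Using $\int_\R(\xi^2+E)^{-1}d\xi=\pi/\sqrt E$ for the terms with $S_0$, and $(\xi^2+E)^{-1}\le\xi^{-2}$ for those with $\Delta_\xi$, we find
\[
\frac1{4\sqrt E}\,S_0S_0^*-K\le B_E\le\frac1{\sqrt E}\,S_0S_0^*+K,\qquad K:=K_1+\tfrac32LL^* .
\]
The operator $K$ is compact and independent of $E$. Lemma \ref{l:compare} with $q=0$, $S=S_0$ and $\eta=\sqrt E$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{adh} S. Alama, P. A. Deift and R. Hempel, Eigenvalue branches of the Schr\"odinger operator $H-\lambda W$ in a gap of $\sigma(H)$, \emph{Commun. Math. Phys.} \textbf{121} (1989), 291--321.

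\bibitem{ahs} J. Avron, I. Herbst and B. Simon, Schr\"odinger operators with magnetic fields. I. General interactions, \emph{Duke Math. J.} \textbf{45} (1978), 847--883.

\bibitem{bs} M. Sh. Birman and M. Z. Solomjak, \emph{Spectral Theory of Self-Adjoint Operators in Hilbert Space}, Reidel, Dordrecht, 1987.

\bibitem{bgs} R. Blankenbecler, M. L. Goldberger and B. Simon, The bound states of weakly coupled long-range one-dimensional quantum Hamiltonians, \emph{Ann. Phys.} \textbf{108} (1977), 69--78.

\bibitem{fr} C. Fern\'andez and G. Raikov, On the singularities of the magnetic spectral shift function at the Landau levels, \emph{Ann. Henri Poincar\'e} \textbf{5} (2004), 381--403.

\bibitem{fp} N. Filonov and A. Pushnitski, Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains, \emph{Commun. Math. Phys.} \textbf{264} (2006), 759--772.

\bibitem{iv} V. Ivrii, \emph{Microlocal Analysis and Precise Spectral Asymptotics}, Springer, Berlin, 1998.

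\bibitem{kl} M. Klaus, On the bound state of Schr\"odinger operators in one dimension, \emph{Ann. Phys.} \textbf{108} (1977), 288--300.

\bibitem{lr} T. Lungenstrass and G. Raikov, Local spectral asymptotics for metric perturbations of the Landau Hamiltonian, \emph{Anal. PDE} \textbf{8} (2015), 1237--1262.

\bibitem{mr} M. Melgaard and G. Rozenblum, Eigenvalue asymptotics for weakly perturbed Dirac and Schr\"odinger operators with constant magnetic fields of full rank, \emph{Commun. Partial Differential Equations} \textbf{28} (2003), 697--736.

\bibitem{pu} A. Pushnitski, Operator theoretic methods for the eigenvalue counting function in spectral gaps, \emph{Ann. Henri Poincar\'e} \textbf{10} (2009), 793--822.

\bibitem{r90} G. D. Raikov, Eigenvalue asymptotics for the Schr\"odinger operator with homogeneous magnetic potential and decreasing electric potential. I, \emph{Commun. Partial Differential Equations} \textbf{15} (1990), 407--434.

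\bibitem{rw} G. D. Raikov and S. Warzel, Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials, \emph{Rev. Math. Phys.} \textbf{14} (2002), 1051--1072.

\bibitem{so} A. V. Sobolev, Asymptotic behavior of the energy levels of a quantum particle in a homogeneous magnetic field, perturbed by a decreasing electric field. I, \emph{J. Soviet Math.} \textbf{35} (1986), 2201--2212.

\end{thebibliography}

\end{document}
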